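\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}\par\nopagebreak\medskip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{A Variational Solution of Hilbert's Fifth Problem for Local Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Goldbring's theorem that a locally euclidean local group is locally isomorphic to a Lie group. Maximizing one functional on $L^2$ produces a function of small support whose translates form a finite-dimensional smooth manifold. This takes the place of both the Gleason--Yamabe lemmas and the Peter--Weyl theorem.
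\end{abstract}
\maketitle

\section{Introduction}

\noindent Gleason \cite{G} and Montgomery and Zippin \cite{MZ1} proved in 1952 that locally euclidean topological groups are Lie groups. The same question can be asked of local groups, in which only some products are defined; following \cite{Go}, we call it the Local H5. Jacoby \cite{J} published a solution in 1957, but it assumes that the value of a long product does not depend on the bracketing, and this can fail; see Olver \cite{O}. The Local H5 was settled by Goldbring \cite{Go}, who adapted Hirschfeld's nonstandard proof \cite{H} of the global theorem.

\medskip\noindent Streamlined accounts of the subject have since been given by van den Dries and Goldbring \cite{DG} and by Tao \cite{T}. These share a plan with \cite{Go}. Convolution estimates of Gleason and Yamabe \cite{G,Y} control long products of small elements. The estimates are used to construct one-parameter subgroups, to add them, and to show that they fill a neighborhood of the identity. Small subgroups are trapped in a compact group and then handled by the Peter--Weyl theorem. In a local group one must also check throughout that the long products are defined, and \cite{Go} further needs local quotients and an extension theorem of Kuranishi.

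\medskip\noindent We use none of these steps. Let $\eta$ be a unit vector in $L^2$ with small support, write $x\eta$ for its left translates, and maximize
$$J(f)=\int h\big(\ip{f}{x\eta}\big)\,dx$$
over the unit ball, where $h$ is smooth and is positive exactly on $(3/4,\infty)$. A unit vector cannot have inner product greater than $3/4$ with each of two orthonormal vectors. This forces a maximizer to have small support, so its translates make sense in the local group and are again maximizers. But maximizers solve a nonlinear Fredholm equation, and so lie locally in a finite-dimensional manifold. That is the content of Section 3. In Section 4 we deduce that the translates themselves form a smooth manifold. If the stabilizer is trivial, this manifold supplies the Lie structure (Section 5), and a dimension count shows that in the locally euclidean case a trivial stabilizer can be arranged (Section 6). Only products of bounded length ever occur, so the difficulty in \cite{J} does not arise.

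\medskip\noindent To our knowledge, the variational construction of Section 3 is new in this problem. Several of the surrounding ideas are not. The study of tangent vectors to an orbit in $L^2$ goes back to Gleason \cite{G}, and the use of a compact operator to obtain finite dimension goes back to Peter and Weyl. Recentering a maximizer is an elementary case of concentration-compactness \cite{L}, and the passage to a finite-dimensional manifold is the Lyapunov--Schmidt reduction. Section 4 adapts the theorem of Repov\v{s}, Skopenkov and \v{S}\v{c}epin \cite{RSS} on ambiently homogeneous sets, and its $C^r$ version due to Wilkinson \cite{W}. The nearest-point argument and the prolongation argument that we use there have counterparts in \cite{S} and in \cite{W,D}, respectively. Section 6 is a form of the classical analysis of finite-dimensional limits of Lie groups \cite{MZ,T}. We prove all of these steps here, and quote only textbook results.

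\section{Preliminaries}

\noindent This section states the theorem, lists the results we quote, and sets up translation operators on $L^2$. ``Smooth'' means $C^\infty$.

\head{Statement of the Local H5}

\noindent Our definitions are those of \cite{Go}.

\begin{df}
A \textbf{local group} consists of a hausdorff space $G$, a point $1\in G$, a continuous inversion $x\mapsto x^{-1}$ defined on an open set $\Lambda\ni 1$, and a continuous product $(x,y)\mapsto xy$ defined on an open set $\Omega\subseteq G\times G$, subject to the following.
\begin{enumerate}
\item For $x\in G$, the products $1x$ and $x1$ are defined and equal $x$.
\item For $x\in\Lambda$, the products $xx^{-1}$ and $x^{-1}x$ are defined and equal $1$.
\item $(xy)z=x(yz)$ whenever both sides are defined.
\end{enumerate}
\end{df}

\noindent For an open set $U\ni 1$, the \textbf{restriction} $G|U$ is obtained by keeping those products and inverses whose arguments and values lie in $U$. A \textbf{subgroup} is a subset containing $1$ on which both operations are everywhere defined and which is closed under them. We call $G$ \textbf{NSS} if some neighborhood of $1$ contains no subgroup except $\{1\}$. We call $G$ \textbf{locally compact} if $1$ has a compact neighborhood, and \textbf{locally euclidean} if $1$ has a neighborhood homeomorphic to an open subset of some $\R^n$.

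\begin{thm}[Goldbring]\label{T:main}
Let $G$ be a local group which is either locally euclidean, or locally compact and NSS. Then some restriction of $G$ is isomorphic to a restriction of a real analytic Lie group.
\end{thm}

\noindent Such a restriction has analytic operations and is globalizable, so this gives both forms of the Local H5 stated in \cite{Go}.

\head{Quoted Results}

\noindent Besides basic functional analysis, the implicit function and rank theorems, and the basic theory of flows, we use the following.

\begin{enumerate}
\item[(F1)] Let $\lambda$ be a finite nonnegative function on the compact subsets of a locally compact hausdorff space which is monotone, subadditive, and additive on disjoint sets. Then there is a Radon measure $\mu$ with $\mu(O)=\sup\{\lambda(A)\mid A\subseteq O \text{ compact}\}$ for all open $O$. See \cite[\S53]{Ha} or \cite[\S9.2]{C}.
\item[(F2)] (Lie, Cartan) If a local group is a smooth manifold and its operations are smooth, then it has a restriction isomorphic to a restriction of a real analytic Lie group. See \cite[Chapters 7 and 10]{P} or \cite[Chapter 2]{T}.
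\item[(F3)] (Ehresmann) A proper surjective submersion of smooth manifolds is a fiber bundle \cite[\S8]{BJ}. A fiber bundle over $\R^d$ is trivial \cite[\S11]{St}.
\item[(F4)] (Brouwer) There is no continuous injection $\R^d\to\R^n$ with $d>n$.
\end{enumerate}

\noindent A subset $M$ of a Hilbert space is a \textbf{$C^r$ submanifold} if each of its points has an open neighborhood in $M$ that is the homeomorphic image of an open subset of $\R^d$ under a $C^r$ immersion. Thus \emph{our submanifolds are always finite-dimensional}. Near any point of $M$, orthogonal projection to the tangent space is a $C^r$ chart.

\head{The Neighborhood $B$}

\noindent From now on $G$ is a locally compact local group. By continuity, $1$ has a neighborhood in which every product of at most $100$ elements, however bracketed, is defined and lies in $\Lambda$. Any two bracketings are linked by applications of axiom (3), so they have the same value. Axioms (1)--(3) then give cancellation, $(x^{-1})^{-1}=x$, and $(xy)^{-1}=y^{-1}x^{-1}$ for the short products that concern us.

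Fix an open neighborhood $B=B^{-1}$ of $1$ whose closure is compact and lies in the neighborhood just described. It can be taken as small as we like. Write $B^a$ for the set of products of $a$ elements of $B$. No computation below involves more than $100$ factors from $\cl B$, so we calculate as in a group. Translates of open sets are open, since $gO=\{y\mid (g^{-1},y)\in\Omega,\ g^{-1}y\in O\}$, and likewise on the right. In particular $\cl B\subseteq B^2$, and $X:=B^{10}$ is open and locally compact.

\head{Local Haar Measure}

\noindent The usual construction works locally. We include it for completeness.

\begin{lemma}
There is a Radon measure $\mu$ on $X$, positive on every neighborhood of $1$, such that $\mu(gA)=\mu(A)$ whenever $g\in X$, $A$ is Borel, and $A,gA\subseteq X$.
\end{lemma}

\begin{proof}
Let $A\subseteq X$ be compact and let $V\subseteq B$ be a symmetric neighborhood of $1$. Let $[A:V]$ be the largest size of a subset of $A$ in which $x^{-1}y\notin V$ for all distinct $x,y$. It is finite, because $A$ is covered by finitely many sets $xV'$ with $V'^{-1}V'\subseteq V$. As a function of $A$ it is monotone, subadditive and invariant under left translation. It is additive on disjoint $A_1,A_2$ as soon as $V$ misses the compact set $A_1^{-1}A_2$.

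Fix a compact neighborhood $A_0\subseteq B$ of $1$. If $A$ is covered by $c$ translates of $A_0$, then $[A:V]\leq c\,[A_0:V]$. So $[A:V]/[A_0:V]$ has a finite limit $\lambda(A)$ along an ultrafilter that refines $V\to 1$. The measure given by (F1) inherits invariance from $\lambda$, first on open sets and then on Borel sets by regularity. Finally $\lambda(A_0)=1$, and finitely many translates of any compact neighborhood of $1$ cover $A_0$. This gives positivity.
\end{proof}

\noindent Let $\Hi$ be the real Hilbert space $L^2(X,\mu)$. For $g\in X$ and $f\in\Hi$, put $(gf)(x):=f(g^{-1}x)$, interpreted as $0$ if $g^{-1}x\notin X$. This defines a linear operator of norm at most $1$ on $\Hi$, and coordinatewise on each $\Hi^k$. We say that $w\in\Hi^k$ is \textbf{carried by} $A$ if it vanishes almost everywhere outside $A$; then $gw$ is carried by $gA$.

Suppose that $w,w'$ are carried by $B^a$, that $g\in B^b$ and $g'\in B^c$, and that $a+b+c\leq 10$. Then
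\begin{equation}\label{E:action}
\ip{gw}{gw'}=\ip{w}{w'},\qquad g'(gw)=(g'g)w.
\end{equation}
Moreover $g\mapsto gw$ is continuous on $B^b$, as one sees by approximating $w$ by continuous functions with compact support in $B^a$. Every vector and translation used below is within this range.

\section{Tame Vectors}

\noindent Here we solve the variational problem described in the introduction. This is the heart of the proof.

\begin{df}
A nonzero $w\in\Hi^k$ is \textbf{tame} if it is carried by a compact subset of $B$ and there is a smooth submanifold $Z$ of $\Hi^k$ that contains $gw$ for all $g$ in some neighborhood of $1$.
\end{df}

\noindent Recall that $Z$ is required to have finite dimension. If $w$ and $w'$ are tame, then so is $(w,w')$, by way of the product $Z\times Z'$.

\begin{thm}\label{T:tame}
Every neighborhood of $1$ carries a tame vector $u\in\Hi$.
\end{thm}

\begin{proof}
Choose a compact symmetric neighborhood $W$ of $1$ such that $W^3$ lies in $B$ and in the given neighborhood. Let $\eta\in\Hi$ be a unit vector carried by $W$. Put $h(t):=e^{-1/(t-3/4)}$ for $t>3/4$ and $h(t):=0$ otherwise. Define $T:\Hi\to C(\cl B)$ and $J:\Hi\to\R$ by
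$$(Tf)(x):=\ip{f}{x\eta},\qquad J(f):=\int_B h\big((Tf)(x)\big)\,d\mu(x).$$
Since $|Tf(x)-Tf(y)|\leq\|f\|\,\|x\eta-y\eta\|$, the operator $T$ is compact by the Arzel\`a--Ascoli theorem. Composition with a smooth function is a smooth self-map of $C(\cl B)$. Hence $J$ is smooth, and
\begin{equation}\label{E:grad}
\nabla J(f)=\int_B h'\big((Tf)(x)\big)\,x\eta\,d\mu(x)
\end{equation}
is a smooth function of $Tf$.

\medskip\noindent\textbf{Claim 1:} $J$ attains a maximum on the closed unit ball of $\Hi$, and every maximizer $f$ satisfies
\begin{equation}\label{E:EL}
f=\Phi(f),\qquad\text{where }\Phi(f):=\nabla J(f)/\|\nabla J(f)\|.
\end{equation}

\noindent The image of the ball under $T$ is compact, and $J(f)$ is a continuous function of $Tf$, so a maximizer $f$ exists. Since $(T\eta)(1)=1$, we have $J(f)\geq J(\eta)>0$. Thus the open set
$$S:=\{x\in B\mid (Tf)(x)>3/4\}$$
has positive measure, and $\ip{\nabla J(f)}{f}=\int_S h'(Tf)\,Tf\,d\mu>0$. In particular $\nabla J(f)\neq0$. By maximality, $\ip{\nabla J(f)}{f'-f}\leq 0$ for every $f'$ in the ball, which gives \eqref{E:EL}.

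\medskip\noindent\textbf{Claim 2:} There is a unit vector $u$ carried by $W^3$ such that $bu$ is a maximizer for every $b\in W$.

\smallskip\noindent Keep $f$ and $S$ as above and fix $a\in S$. If $y\in S$ and $yW\cap aW=\emptyset$, then $y\eta$ and $a\eta$ are orthonormal, and Bessel's inequality gives $1\geq 2(3/4)^2$, which is false. Therefore $S\subseteq aW^2$. The integrand in \eqref{E:grad} vanishes for $x\notin S$, so \eqref{E:EL} shows that $f$ is carried by $aW^3$. Thus $u:=a^{-1}f$ is a unit vector carried by $W^3$.

Let $b\in W$ and $g:=ba^{-1}$. Then $bu=gf$ is a unit vector and $gS\subseteq W^3\subseteq B$. For $y\in S$ we have $T(gf)(gy)=(Tf)(y)$ by \eqref{E:action}. As $h\geq0$,
$$J(gf)\geq\int_{gS}h\big(T(gf)\big)\,d\mu=\int_S h(Tf)\,d\mu=J(f).$$
This proves Claim 2.

\medskip\noindent Near $u$, the vector $\Phi(f)$ is a smooth function of $Tf$. Hence $\Phi'(u)$ factors through $T$ and is compact. It follows that $\id-\Phi'(u)$ has finite-dimensional kernel and closed range $R$. Let $Q:\Hi\to R$ be the orthogonal projection. The map $f\mapsto Q(f-\Phi(f))$ vanishes at $u$, and its derivative there is onto $R$ and has finite-dimensional kernel. By the implicit function theorem, its zeros near $u$ form a finite-dimensional smooth submanifold $Z$. By the two claims, $bu\in Z$ for all $b$ near $1$.
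\end{proof}

\section{Orbits of Tame Vectors}

\noindent We now show that the translates of a tame vector form a smooth manifold. For tame $w\in\Hi^k$, set
$$M_w:=Bw=\{gw\mid g\in B\},\qquad K_w:=\{g\in B^4\mid gw=w\}.$$

\begin{lemma}\label{L:open}
Let $w$ be tame and carried by $A\subseteq B$.
\begin{enumerate}
\item $K_w$ is a compact subgroup contained in $AA^{-1}$. For $g,g'\in B^2$, we have $gw=g'w$ if and only if $g'\in gK_w$.
\item The map $g\mapsto gw:B\to M_w$ is open.
\item Each $g\in B$ maps some neighborhood of $w$ in $M_w$ isometrically onto a neighborhood of $gw$ in $M_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $gw=w$, then $gA$ meets $A$, because $w\neq 0$. So $K_w\subseteq AA^{-1}\subseteq B^2$. Thus $K_w$ is a closed subset of the compact set $\cl B\,\cl B\subseteq B^4$, and the rest of (1) follows from \eqref{E:action}.

Let $O\subseteq B$ be open. By (1), $M_w\setminus Ow$ is the intersection of $M_w$ with the compact set $(\cl B\setminus OK_w)w$. This proves (2). For (3), take $O$ to be an open neighborhood of $1$ with $O,gO\subseteq B$, and apply (2) to $O$ and to $gO$.
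\end{proof}

\noindent The operator in (3) is a linear isometry on the closed subspace of vectors carried by $B^2$, and this subspace contains $M_w$. So to prove that $M_w$ is a $C^r$ submanifold, it suffices to do so near $w$.

\begin{lemma}\label{L:C1}
If $w$ is tame, then $M_w$ is a $C^1$ submanifold. Its tangent space $V$ at $w$ is carried by a compact subset of $B$, and its tangent space at $gw$ is $gV$ for all $g\in B$.
\end{lemma}

\begin{proof}
Let $Z$ witness that $w$ is tame. Call $v$ a \emph{direction} if $v=\lim t_i(g_iw-w)$ for some net $g_i\to1$ and reals $t_i>0$. Let $V$ be the linear span of the directions, and let $P$ be the orthogonal projection onto $V$. Directions lie in $T_wZ$, so $V$ is finite-dimensional. It is carried by a compact subset of $B$, since the vectors $gw$ with $g$ near $1$ are all carried by one such set. If $v$ is a direction, then so is $-v$, because $g_i^{-1}w-w=-g_i^{-1}(g_iw-w)$.

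Suppose that $g_i\to 1$ and $g_iw\neq w$. The unit vectors $(g_iw-w)/\|g_iw-w\|$ approach the finite-dimensional space $T_wZ$, so a subnet of them converges, necessarily to a direction. Consequently
\begin{equation}\label{E:tangent}
\dist(gw-w,V)=o(\|gw-w\|)\qquad\text{as }g\to1.
\end{equation}
Choose an open neighborhood $O$ of $1$, with $\cl O\subseteq B$, so small that
\begin{align*}
\|gv-v\|&\leq\tfrac14\|v\| &&\text{for } g\in\cl O,\ v\in V,\\
\dist(gw-w,V)&\leq\tfrac14\|gw-w\| &&\text{for } g\in\cl O^{\,-1}\cl O.
\end{align*}
By the first inequality, $L_g:=Pg|_V:V\to V$ is invertible for $g\in\cl O$.

\medskip\noindent\textbf{Claim 1:} $\|m'-m\|\leq2\|Pm'-Pm\|$ for all $m,m'\in\cl Ow$.

\smallskip\noindent Write $m=gw$ and $m'=g'w$ with $g,g'\in\cl O$, and put $e:=g^{-1}g'w-w$. Then $m'-m=ge$ and
$$\|ge-Pe\|\leq\|g(e-Pe)\|+\|gPe-Pe\|\leq\tfrac12\|e\|=\tfrac12\|ge\|.$$
So $\dist(ge,V)\leq\frac12\|ge\|$, and therefore $\|Pge\|\geq\frac12\|ge\|$.

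\medskip\noindent\textbf{Claim 2:} $P(Ow)$ contains an open neighborhood $D$ of $Pw$ in $V$.

\smallskip\noindent Given $y\in V$, choose $m$ in the compact set $\cl Ow$ to minimize $\|Pm-y\|$. Then $\|Pm-Pw\|\leq2\|y-Pw\|$, so $\|m-w\|\leq4\|y-Pw\|$ by Claim 1. If $y$ is close enough to $Pw$, Lemma \ref{L:open}(2) lets us write $m=gw$ with $g\in O$.

Let $v=\lim t_i(g_iw-w)$ be a direction, and put $e_i:=P(gg_iw-gw)$. Then $e_i\to0$ and $t_ie_i\to L_gv$. Eventually $gg_i\in O$, and then minimality gives
$$2\ip{Pm-y}{e_i}+\|e_i\|^2\geq0.$$
Multiplying by $t_i$ and passing to the limit, we get $\ip{Pm-y}{L_gv}\geq0$. The same holds for $-v$. Since the vectors $L_gv$ span $V$, we conclude that $Pm=y$.

\medskip\noindent By the claims, $P$ maps the open subset $Ow\cap P^{-1}(D)$ of $M_w$ bijectively onto $D$, with a $2$-Lipschitz inverse $\sigma$. Fix $y=Pgw\in D$, where $g\in O$. By Lemma \ref{L:open}(2), as $y'\to y$ we may write $\sigma(y')=gg'w$ with $g'$ as close to $1$ as we please. Put $e:=g'w-w$, so that $\|e\|\leq2\|y'-y\|$. By \eqref{E:tangent},
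$$\sigma(y')-\sigma(y)=ge=gPe+o(\|y'-y\|).$$
Applying $P$ gives $y'-y=L_gPe+o(\|y'-y\|)$. Hence $\sigma$ is differentiable at $y$, with $\sigma'(y)=gL_g^{-1}$. This is continuous in $g$, and therefore in $y$, again by Lemma \ref{L:open}(2). So $M_w$ is a $C^1$ submanifold near $w$, with tangent space $V$ at $w$. Lemma \ref{L:open}(3) gives the rest.
\end{proof}

\begin{lemma}\label{L:subm}
If $w$ and $\tilde w=(w,w')$ are tame, then the coordinate projection $p:M_{\tilde w}\to M_w$ is a surjective submersion.
\end{lemma}

\begin{proof}
The map $p$ is the restriction of a bounded linear map, and $p(g\tilde w)=gw$. So $p$ is $C^1$ and surjective, and it is open by Lemma \ref{L:open}(2). It commutes with the operators $g$, so it has constant rank by Lemma \ref{L:C1}. By the rank theorem, an open map of constant rank is a submersion.
\end{proof}

\begin{lemma}\label{L:frame}
If $w$ is tame and $v_1,\ldots,v_d$ is a basis of $T_wM_w$, then $\tilde w:=(w,v_1,\ldots,v_d)$ is tame.
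\end{lemma}

\begin{proof}
By Lemma \ref{L:C1}, $\tilde w$ is carried by a compact subset of $B$. Let $Z$ witness that $w$ is tame. It contains a neighborhood of $w$ in $M_w$, so for $g$ near $1$ we have $gv_i\in T_{gw}M_w\subseteq T_{gw}Z$. Thus $g\tilde w$ lies in the smooth submanifold
\[\{(z,\xi_1,\ldots,\xi_d)\mid z\in Z,\ \xi_1,\ldots,\xi_d\in T_zZ\}.\qedhere\]
\end{proof}

\begin{thm}\label{T:smooth}
If $w$ is tame, then $M_w$ is a smooth submanifold.
\end{thm}

\begin{proof}
We show by induction on $r$ that the orbits of all tame vectors, in all the spaces $\Hi^k$, are $C^r$. The case $r=1$ is Lemma \ref{L:C1}. Assume the assertion for $r$. Take $V$, $P$, $\sigma$ as in the proof of Lemma \ref{L:C1}, and $\tilde w$ as in Lemma \ref{L:frame}. Then $\sigma$ is $C^r$ near $Pw$, and the submersion $M_{\tilde w}\to M_w$ is $C^r$, so it has a local $C^r$ section through $\tilde w$.

Write the value of this section at $\sigma(y)$ as $(\sigma(y),\xi_1(y),\ldots,\xi_d(y))$. By Lemma \ref{L:C1}, the $\xi_i(y)$ form a basis of the tangent space at $\sigma(y)$. Let $\Xi(y):V\to\Hi^k$ be the linear map sending $v_i$ to $\xi_i(y)$. It has the same image as $\sigma'(y)$, and $P\sigma'(y)=\id_V$. Hence
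$$\sigma'(y)=\Xi(y)\big(P\,\Xi(y)\big)^{-1}.$$
The right side is $C^r$, so $\sigma$ is $C^{r+1}$ near $Pw$.
\end{proof}

\section{Local H5 for NSS Local Groups}

\noindent A tame vector with trivial stabilizer turns its orbit into a chart for $G$. We check that the operations are smooth in this chart.

\begin{thm}\label{T:Lie}
If there is a tame $w$ with $K_w=\{1\}$, then some restriction of $G$ is isomorphic to a restriction of a Lie group.
\end{thm}

\begin{proof}
By Lemma \ref{L:open}, $g\mapsto gw$ is a homeomorphism $B\to M_w$. We use it and Theorem \ref{T:smooth} to make $B$ a smooth manifold, with tangent space $V:=T_wM_w$ at $1$. For $x\in B$, left translation by $x$ is smooth on $B\cap x^{-1}B$, since it is the restriction of the bounded linear operator $x$.

Take $\tilde w$ as in Lemma \ref{L:frame}. The smooth submersion $M_{\tilde w}\to M_w$ is now bijective, hence a diffeomorphism. Its inverse is $gw\mapsto(gw,gv_1,\ldots,gv_d)$. So for each $v\in V$, the formula $Y_v(g):=gv$ defines a smooth vector field on $B$. It depends linearly on $v$, and it is preserved by left translations because $x(gv)=(xg)v$.

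Let $\varphi_v^t$ be the local flow of $Y_v$, and put $\exp(v):=\varphi_v^1(1)$ for small $v$. Since $\exp(tv)=\varphi_v^t(1)$, the derivative of $\exp$ at $0$ is the identity, so $\exp$ is a diffeomorphism near $0$. For $x$ near $1$ and $v$ small, $t\mapsto x\exp(tv)$, $0\leq t\leq 1$, is the integral curve of $Y_v$ starting at $x$. Thus
$$x\exp(v)=\varphi_v^1(x).$$
The right side is smooth in $(x,v)$, so the product is smooth near $(1,1)$. Also $\exp(v)\exp(-v)=\varphi_{-v}^1(\varphi_v^1(1))=1$, so inversion is smooth near $1$. Now apply (F2) to a small restriction of $G$.
\end{proof}

\begin{cor}\label{C:NSS}
Theorem \ref{T:main} holds if $G$ is locally compact and NSS.
\end{cor}

\begin{proof}
Choose a neighborhood $W\subseteq B$ of $1$ such that $WW^{-1}$ contains no nontrivial subgroup. By Theorem \ref{T:tame}, $W$ carries a tame $u$, and $K_u=\{1\}$ by Lemma \ref{L:open}(1).
\end{proof}

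\section{Local H5 for Locally Euclidean Local Groups}

\noindent It remains to produce a trivial stabilizer when $G$ is locally euclidean. We adjoin tame vectors with smaller and smaller supports, and show that the resulting tower of orbits stops growing.

\begin{thm}\label{T:euc}
If $B$ is homeomorphic to an open subset of $\R^n$, then there is a tame $w$ with $K_w=\{1\}$.
\end{thm}

\begin{proof}
Let $W_1\supseteq W_2\supseteq\cdots$ be a base of symmetric neighborhoods of $1$ with $W_1^2\subseteq B$. By Theorem \ref{T:tame}, choose a tame $u_i$ carried by $W_i$. Then $w_i:=(u_1,\ldots,u_i)$ is tame. The compact groups $K_i:=K_{w_i}$ decrease, and $K_i\subseteq K_{u_i}\subseteq W_i^2$. So each neighborhood of $1$ contains $K_i$ for all large $i$.

Choose an open $U_0\ni 1$ so small that $U:=U_0K_1\subseteq B$. Then $U$ is open and $UK_i=U$ for all $i$. Let $N_i:=Uw_i$. This is an open subset of $M_{w_i}$, hence a smooth manifold, say of dimension $d_i$. The map
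$$\pi_i:U\to N_i,\qquad \pi_i(x):=xw_i,$$
is open and surjective, and its fibers are the cosets $xK_i$. It is also proper. Indeed, by openness any compact $A\subseteq N_i$ lies in $\pi_i(A')$ for some compact $A'\subseteq U$, and then $\pi_i^{-1}(A)$ is a closed subset of $A'K_i$.

The projections $p_i:N_{i+1}\to N_i$ satisfy $p_i\pi_{i+1}=\pi_i$, so they too are proper and surjective. They are submersions by Lemma \ref{L:subm}. Thus $d_1\leq d_2\leq\cdots$, and each $p_i$ is a fiber bundle by (F3).

Given $j$, let $D$ be an open neighborhood of $w_j$ in $N_j$ homeomorphic to $\R^{d_j}$, and let $s_j:D\to N_j$ be the inclusion. We define continuous maps $s_i:D\to N_i$ for all $i\geq j$, such that
$$p_is_{i+1}=s_i,\qquad s_i(w_j)=w_i.$$
Once $s_i$ is given, the pullback of $p_i$ along $s_i$ is trivial by (F3). It therefore has a section through any prescribed point, and this yields $s_{i+1}$.

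\medskip\noindent\textbf{Claim:} $d_j\leq n$.

\smallskip\noindent For $y\in D$, the sets $\pi_i^{-1}(s_i(y))$ form a decreasing sequence of compact cosets of the groups $K_i$. Their intersection is thus a single point $s(y)\in U$. The map $s$ is injective, since $\pi_js(y)=y$. To see that it is continuous, let $y_m\to y$ in $D$. As $\pi_j$ is proper, the points $s(y_m)$ stay in a compact subset of $U$. Any cluster point $x$ of them satisfies $\pi_i(x)=s_i(y)$ for all $i\geq j$, so $x=s(y)$. The claim now follows from (F4).

\medskip\noindent By the claim, we may choose $j$ with $d_j$ maximal. For $i\geq j$, the projection $q_i:N_i\to N_j$ is then a submersion between manifolds of the same dimension, hence locally injective. Let $O\subseteq\pi_j^{-1}(D)$ be a connected open neighborhood of $1$. The two maps $\pi_i$ and $s_i\pi_j$ from $O$ to $N_i$ agree at $1$, and they have the same composite with $q_i$. The set on which they agree is therefore nonempty, closed and open, so it is all of $O$.

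Now let $x\in O\cap K_j$. Then $\pi_i(x)=s_i(w_j)=w_i$ for all $i\geq j$, so $x\in\bigcap_iK_i=\{1\}$. But $K_i\subseteq O\cap K_j$ for large $i$. For such $i$ we have $K_i=\{1\}$, and we take $w:=w_i$.
\end{proof}

\noindent A locally euclidean local group is locally compact, and we may choose $B$ inside a euclidean neighborhood of $1$. Theorems \ref{T:euc} and \ref{T:Lie} then apply. Together with Corollary \ref{C:NSS}, this proves Theorem \ref{T:main}.

\end{document}
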